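\documentclass[letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\med}{median}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Approximation Algorithms with Predictions\\ Beyond Linear Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antoniadis, Eli\'a\v{s}, Polak, and Venzin gave a black-box method for using a predicted solution when the task is to select a feasible set of minimum or maximum total weight. They asked whether it extends to non-linear objectives. We extend their minimization theorem to monotone subadditive costs, with an arbitrarily small change in the bound, and their maximization theorem to monotone submodular objectives. Both extensions preserve the asymptotic running time, contain the linear theorems as special cases, and are matched by unconditional black-box lower bounds.

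For submodular maximization under a matroid constraint we go further and determine the optimal approximation ratio for every value of the total prediction error. If the error is $t\cdot\OPT$, this ratio is $1-t/2$ for $t\le 1/2$, it is $1-t^{1/(1-t)}$ for $1/2\le t<1$, and it is $1-1/e$ for $t\ge1$. We also determine the optimal additive loss as a function of the false positive and false negative errors separately.
\end{abstract}

\section{Introduction}

When a hard optimization problem is solved repeatedly on similar inputs, earlier solutions suggest which items the next one will use. Such a guess may be partly wrong, and it may not even be feasible. One would still like an approximation algorithm to profit from it, returning an optimal solution when the guess is right and a nearly optimal one when it is nearly right.

\citet{AEPV} showed how to achieve this whenever the objective is the total weight of the selected items. Their method applies to arbitrary feasibility constraints and makes one call to a conventional approximation algorithm. They also proved that its dependence on the prediction error is optimal under the Unique Games Conjecture. What remains to be improved is therefore the hypothesis that the objective is linear.

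This hypothesis excludes many basic objectives: the area covered by a set of sensors, the welfare of an allocation, the makespan of a schedule, or the cost in the worst of several scenarios. \citet{AEPV} pose non-linear objectives, and submodular ones in particular, as an open problem.

\subsection{Our contribution}

We address this problem for monotone objectives, in the following setting.

\begin{definition}[Monotone selection problem]
An instance consists of a non-empty family $\Xc\subseteq 2^{[n]}$ of feasible sets and a function $f\colon 2^{[n]}\to\mathbb{R}_{\ge0}$ with $f(S)\le f(S')$ for $S\subseteq S'$. The goal is to minimize, or to maximize, $f(X)$ over $X\in\Xc$.
\end{definition}

We write $f(S\mid S'):=f(S\cup S')-f(S')$. The function $f$ is \emph{subadditive} if $f(S\cup S')\le f(S)+f(S')$ for all $S,S'$, and \emph{submodular} if $f(S\cup S')+f(S\cap S')\le f(S)+f(S')$. Submodular objectives are assumed to satisfy $f(\emptyset)=0$. Two difficulties appear once $f$ is not linear.

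\emph{(1) Items have no weights of their own.} The linear method works by setting some weights to zero. We need other surrogate objectives, which still can be handled by existing algorithms. This leads to two short black-box reductions.

\emph{(2) Errors interact.} A missing item may look worthless because a wrongly predicted item duplicates it. We quantify this effect exactly for matroid constraints. In the worst case, a unit of false positive error alone costs $1/2$, a unit of false negative error alone costs $1/e$, and the two together cost $1$. The optimal algorithm for matroids and the matching lower bounds are our main technical contribution.

\subsection{Our results in more detail}

\paragraph{Prediction and prediction error.}
A prediction is any set $\Xh\subseteq[n]$. Its errors with respect to a feasible solution $X'$ are
\[
\eta^+:=f(\Xh\setminus X'),\qquad \eta^-:=f(X'\setminus\Xh),\qquad \eta:=\eta^++\eta^-.
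\]
For linear $f$ these are the errors used by \citet{AEPV}. Our algorithms do not know the errors, and their guarantees hold for all $X'$ simultaneously. In this overview $X'$ is an optimal solution, of value $\OPT$.

\paragraph{Minimization problems.}
From a $\rho$-approximation algorithm, \citet{AEPV} obtain a solution of weight at most $\OPT+\eta^++(\rho-1)\eta^-$. In Section~\ref{sec:min} we obtain cost at most
\[
\OPT+\eta^++(\rho-1+\epsilon)\,\eta^-
\]
for subadditive costs, with $\lceil1/\epsilon\rceil$ calls to a $\rho$-approximation algorithm for a suitably closed class of such costs. For linear costs, one call suffices and the $\epsilon$ disappears.

\paragraph{Maximization problems.}
The \emph{complementary problem} of $\Xc$ asks, for weights $w\ge0$, to minimize $w(Y)$ subject to $[n]\setminus Y\in\Xc$. From a $\rho$-approximation algorithm for it, \citet{AEPV} obtain weight at least $\OPT-(\rho-1)\eta^+-\eta^-$. In Section~\ref{sec:max} we use one call to the \emph{same} algorithm, which handles only linear weights, to obtain value at least
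\[
f(\Xh)-\rho\,\eta^+\ \ge\ \OPT-\rho\,\eta^+-\eta^-
\]
for every submodular objective. For linear $f$, the left-hand side equals their bound.

\paragraph{Refined algorithm for matroids.}
Without predictions, the optimal ratio for maximizing a monotone submodular function over a matroid is $1-1/e$ \citep{CCPV,NW}. Define
\[
\Lambda(x,y):=\min\Big\{\frac{x+y}{2},\ \Big(1-\frac1e\Big)x+\frac ye\Big\},
\qquad
L(t):=\begin{cases}
t/2 & \text{if } 0\le t\le 1/2,\\
t^{1/(1-t)} & \text{if } 1/2\le t<1,\\
1/e & \text{if } t\ge1.
\end{cases}
\]
In Section~\ref{sec:matroid} we give a polynomial-time algorithm with expected value at least
\[
\OPT-(1+\epsilon)\min\big\{\Lambda(\eta^+,\eta^-),\ L(\eta/\OPT)\cdot\OPT\big\}.
\]
The empty prediction has $\eta=\OPT$, and $L(t)<1/e$ for all $t<1$. Hence any prediction whose error is smaller by a constant factor allows us to beat $1-1/e$.

\paragraph{Lower bounds.}
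Section~\ref{sec:lb} contains unconditional lower bounds for randomized algorithms making $2^{o(n)}$ queries. For every $\rho>1$, the coefficients in both black-box reductions are optimal, up to the $\epsilon$ above. In particular, the increase from $\rho-1$ to $\rho$ for submodular maximization is necessary. For subadditive maximization no constant ratio is possible, however small a constant $\eta/\OPT$ is. Finally, both $\Lambda$ and $L$ are optimal at every point, already under a cardinality constraint.

\subsection{Further remarks on our setting}

\paragraph{Access to the input.}
The objective is given by a value oracle, which also answers queries about infeasible sets. A matroid is given by an independence oracle. Oracle calls, arithmetic on reals (including exponentiation), and sampling take unit time.

\paragraph{Robustness.}
As in the linear case, we can always run a conventional algorithm as well and keep the better solution. A bad prediction then does no harm.

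\subsection{Related work}

\paragraph{Learning-augmented approximation algorithms.}
The closest work is that of \citet{AEPV}. The scheduling part of their open problem was taken up by \citet{BBM} for unrelated machines and by \citet{Xef} for restricted assignment, with algorithms and error measures designed for those problems. \citet{LH} study predictions that are verified or filtered before use. \citet{Aamand} consider graph problems with randomly corrupted predictions, whereas our errors are adversarial.

\paragraph{Submodular maximization.}
\citet{AB} use predicted insertion and deletion times to accelerate dynamic submodular maximization. Their predictions improve the update time, while the ratio stays at $1/2-\epsilon$. \citet{SVW} beat $1-1/e$ for functions of bounded curvature, an assumption that we do not make.

Our proofs draw on several known techniques. Linear lower bounds on submodular functions go back to \citet{Edm} and were used as surrogates by \citet{IJB}. Gradient ascent was applied to submodular maximization by \citet{HSK}. Replacing the gradient by an auxiliary vector field follows \citet{FW}, \citet{Zhang}, and \citet{PA}. Our lower bounds build on the constructions of \citet{FMV} and \citet{Von}. Further credit is given where an idea is used.

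\section{Minimization problems}
\label{sec:min}

A set $S$ can be charged for its unpredicted part $S\setminus\Xh$, or for what it adds to the cost of $\Xh$. The second charge is the one we care about, but it need not be subadditive. We combine the two. For $d\ge0$, define the \emph{discounted cost}
\[
f_d(S):=\max\big\{f(S\setminus\Xh),\ f(S\mid\Xh)+d\big\}.
\]
If $f$ is monotone and subadditive, then so is $f_d$. Indeed, both terms are monotone, and replacing $S$ by $S\cup S'$ increases each of them by at most $f(S'\setminus\Xh)\le f_d(S')$. Subadditivity also gives $f_0(S)=f(S\setminus\Xh)$.

Call a class of monotone subadditive functions \emph{closed} if together with $f$ it contains $f_d$, for all $\Xh$ and $d\ge0$. The class of all such functions is closed. So is the class of functions $c+w(S)$ with $c,w\ge0$, which any approximation algorithm for linear costs can handle by ignoring $c$.

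\begin{theorem}
\label{thm:min}
Let $A$ be a $\rho$-approximation algorithm for minimizing functions from a closed class over $\Xc$, and let $k\ge1$ be an integer. Given $f$ in the class and a prediction $\Xh$, one can find with at most $k$ calls to $A$ a solution $X\in\Xc$ such that, for every $X'\in\Xc$,
\[
f(X)\le f(X')+\eta^++(\rho-1+1/k)\,\eta^-.
\]
If $f$ is linear, the bound holds without the term $1/k$.
\end{theorem}

\begin{proof}
If $\rho=1$, run $A$ on $f$. Otherwise, let $X_0$ be the output of $A$ on $f_0$, and set
\[
M:=f_0(X_0),\qquad s:=\frac{M}{k(\rho-1)}.
\]
For $j=1,\dots,k-1$, let $X_j$ be the output of $A$ on $f_{js}$. Return the set $X$ among $X_0,\dots,X_{k-1}$ that minimizes $f$.

Fix $X'$, and note that $M\le\rho f_0(X')=\rho\eta^-$. Define
\[
d^*:=\eta^--f(X'\mid\Xh),\qquad b:=f(\Xh)-d^*+\rho\eta^-.
\]
We have $0\le d^*\le\eta^-$ and
\[
b=f(\Xh\cup X')+(\rho-1)\eta^-\le f(X')+\eta^++(\rho-1)\eta^-.
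\]
It thus suffices to show $f(X)-b\le\eta^-/k$.

Since $f_d(X')=\eta^-+\max\{0,d-d^*\}$, for $0\le j<k$ we get
\begin{equation}
\label{eq:grid}
f(X_j)\le f(\Xh)-js+f_{js}(X_j)\le b+\max\big\{d^*-js,\ (\rho-1)(js-d^*)\big\}.
\end{equation}
Using $d^*\le\eta^-$, we also get
\begin{equation}
\label{eq:end}
f(X_0)\le f(\Xh)+M=b+d^*-\rho\eta^-+M\le b+(\rho-1)(ks-d^*).
\end{equation}
If $d^*\ge ks$, then \eqref{eq:end} finishes the argument. Otherwise, $js\le d^*<(j+1)s$ for some $j<k$, and \eqref{eq:grid} and \eqref{eq:end} give
\[
f(X)-b\le d^*-js\qquad\text{and}\qquad f(X)-b\le(\rho-1)\big((j+1)s-d^*\big).
\]
Averaging these with weights $(\rho-1)/\rho$ and $1/\rho$ yields $f(X)-b\le(\rho-1)s/\rho=M/(k\rho)\le\eta^-/k$.

For linear $f$ we have $d^*=0$, so \eqref{eq:grid} gives $f(X_0)\le b$.
\end{proof}

\subsection{Example applications}

\paragraph{Several cost scenarios.}
Let $f(S)=\max_{j\le r}\,(c_j+w_j(S))$ with $c_j,w_j\ge0$. These functions form a closed class for every $r$, since
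\[
f_d(S)=\max_{j\le r}\big(c_j'+w_j(S\setminus\Xh)\big),\qquad c'_j:=c_j+\max\{0,\ w_j(\Xh)-f(\Xh)+d\}.
\]
For Vertex Cover with such costs, rounding the natural linear program at threshold $1/2$ gives $\rho=2$. We obtain cost at most $\OPT+\eta^++(1+\epsilon)\eta^-$ for any number of scenarios, which is essentially the optimal bound of \citet{AEPV} for one scenario.

\paragraph{Makespan on unrelated machines.}
Take job--machine pairs as items and machines as scenarios. The constant $c_j$ is modeled by a job that can run only on machine $j$. The $2$-approximation of \citet{LST} then gives makespan at most $\OPT+\eta^++(1+\epsilon)\eta^-$. For this particular problem, the dedicated algorithm of \citet{BBM} uses a finer measure of false negatives.

\paragraph{Submodular costs.}
If $f$ is submodular, then so is $f(\,\cdot\mid\Xh)$, and discounting is unnecessary. One call to a $\rho$-approximation algorithm for monotone submodular costs gives
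\[
f(X)\le f(\Xh)+\rho f(X'\mid\Xh)\le f(X')+\eta^++(\rho-1)\eta^-.
\]
For Submodular Vertex Cover one can take $\rho=2$ \citep{IN}.

\section{Maximization problems}
\label{sec:max}

We divide the value of the prediction among its items and use the shares as weights. Let $h$ be a submodular function on the subsets of $\Xh$, possibly with $h(\emptyset)\ne0$. Fix an order of $\Xh$, and let $P_i$ be the set of items preceding $i$. The \emph{greedy vector} of $h$ has $\ell_i:=h(\{i\}\mid P_i)$ for $i\in\Xh$, and $\ell_i:=0$ otherwise. We write $\ell(S):=\sum_{i\in S}\ell_i$.

\begin{observation}[\citealp{Edm}]
\label{obs:greedy}
For every $S\subseteq\Xh$ we have $\ell(S)\le h(S)-h(\emptyset)$, with equality if $S$ is a prefix of the order.
\end{observation}
\begin{proof}
We have $\ell_i\le h(\{i\}\mid P_i\cap S)$ for $i\in S$, with equality if $S$ is a prefix. The right-hand sides telescope.
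\end{proof}

\begin{theorem}
\label{thm:max}
Let $A$ be a $\rho$-approximation algorithm for the (linear) complementary problem of $\Xc$. Given a monotone submodular $f$ and a prediction $\Xh$, one can find with $|\Xh|$ value queries and one call to $A$ a solution $X\in\Xc$ such that, for every $X'\in\Xc$,
\[
f(X)\ge f(\Xh)-\rho\,\eta^+\ge f(X')-\rho\,\eta^+-\eta^-.
\]
If $f$ is linear, the middle expression equals $f(X')-(\rho-1)\eta^+-\eta^-$.
\end{theorem}

\begin{proof}
Let $\ell\ge0$ be the greedy vector of $f$ for any order of $\Xh$. Let $Y$ be the output of $A$ on weights $\ell$, and return $X:=[n]\setminus Y$. The set $[n]\setminus X'$ is feasible for the complementary problem, so $\ell(Y)\le\rho\,\ell(\Xh\setminus X')\le\rho\eta^+$ by Observation~\ref{obs:greedy}. The same observation gives
\[
f(X)\ge f(X\cap\Xh)\ge\ell(\Xh)-\ell(Y)\ge f(\Xh)-\rho\eta^+.
\]
Finally, $f(\Xh)\ge f(X')-\eta^-$ in general, and $f(\Xh)=f(X')+\eta^+-\eta^-$ for linear $f$.
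\end{proof}

\subsection{Example applications}

\paragraph{Independent Set.}
The complementary problem is Min-Weight Vertex Cover, which has a linear-time $2$-approximation \citep{BE}. Thus a monotone submodular function can be maximized over the independent sets of a graph in linear time with ratio $1-(2\eta^++\eta^-)/\OPT$.

\paragraph{Knapsack.}
The complementary problem has a $2$-approximation running in $O(n\log n)$ time \citep{AEPV}. We get the same ratio, in that time, for submodular maximization under a knapsack constraint.

\section{Refined bounds for matroids}
\label{sec:matroid}

Let $\Xc$ be the family of independent sets of a matroid. The complementary problem can be solved exactly, so Theorem~\ref{thm:max} loses at most $\eta^++\eta^-$. We now reduce this loss to the best possible.

\begin{theorem}
\label{thm:matroid}
There is a randomized algorithm that receives a matroid, a monotone submodular $f$, a prediction $\Xh$, and $\epsilon\in(0,1]$, and runs in time polynomial in $n$ and $1/\epsilon$. It outputs an independent set $X$ such that, for every independent $X'$ with $f(X')>0$,
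\[
\E f(X)\ge f(X')-(1+\epsilon)\min\Big\{\Lambda(\eta^+,\eta^-),\ L\Big(\frac{\eta}{f(X')}\Big)f(X')\Big\}.
\]
\end{theorem}

For $x\in[0,1]^n$, let $R(x)$ contain each item $i$ independently with probability $x_i$, and let $U_\theta(x):=\{i: x_i>\theta\}$. The \emph{multilinear extension} of $f$ is $F(x):=\E f(R(x))$. Its partial derivatives are $\partial_iF(x)=\E f(\{i\}\mid R(x)\setminus\{i\})$. Let $P$ be the convex hull of the indicator vectors $\one_X$, $X\in\Xc$. We use the following standard facts.

\begin{proposition}[\citealp{CCPV,Von,Gro}]
\label{prop:facts}
The multilinear extension $H$ of any submodular function $h$ satisfies:
\begin{enumerate}
\item[(a)] $H(y)\le H(x)+\langle\nabla H(x),y-x\rangle$ whenever $y\ge x$ or $y\le x$;
\item[(b)] $H(x)\ge\int_0^1h(U_\theta(x))\,d\theta$.
\end{enumerate}
Moreover, for a matroid and a monotone submodular $f$, one can in polynomial time round any $x\in P$ to a random independent set $X$ with $\E f(X)\ge F(x)$, find an independent set of expected value at least $(1-1/e)\OPT$, and compute Euclidean projections onto $P$.
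\end{proposition}

Our plan is to find vector fields $g$, defined without knowledge of $X'$, for which
\[
F(x)+\langle g(x),\one_{X'}-x\rangle
\]
is large at \emph{every} point $x$. Projected ascent along $g$ makes the second term negligible or negative on average, and then $F$ must be large. Given $x$, write $\ell^h(x)$ for the greedy vector of $h$ when $\Xh$ is ordered by \emph{non-decreasing} $x_i$, with ties broken by index. This order favors the predicted items that $x$ uses least.

\paragraph{A field for small errors.}
For $S\subseteq\Xh$ let $h_x(S):=\E f\big(S\cup(R(x)\setminus\Xh)\big)$. For $s\in[0,1]$, let $y_i(s):=1$ if $i\in\Xh$, and $y_i(s):=sx_i$ otherwise. Define
\[
v_i(x):=\begin{cases}
\frac12\big(\partial_iF(x)+\ell^{h_x}_i(x)\big) & \text{if } i\in\Xh,\\[3pt]
\int_0^1e^{s-1}\,\partial_iF(y(s))\,ds & \text{if } i\notin\Xh.
\end{cases}
\]
The second line is the field of \citet{FW} and \citet{Zhang} for the function $f(\,\cdot\mid\Xh)$.

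\paragraph{A field for large errors.}
Let $\psi(\theta):=(1-\theta)^{1/\theta}$ for $\theta\in(0,1]$, and $\psi(0):=1/e$. Note that $L(t)=\psi(1-t)$ for $t\in[1/2,1]$. For $r\ge0$ let
\[
z_i(r):=\max\{0,\ 1-(1-x_i)e^{rx_i}\},\qquad N_r:=\{i:\psi(x_i)<e^{-r}\}.
\]
Let $c_i(r):=\E f(\{i\}\mid R(z(r)))$ for $i\in N_r$, and $c_i(r):=0$ otherwise. Define
\[
q(x):=\int_0^\infty e^{-r}c(r)\,dr.
\]
The curve $z(r)$ follows the measured continuous greedy dynamics of \citet{FNS} backwards from $x$. The function $\psi$ also appears in their work, evaluated at the density of the constraint.

\paragraph{The algorithm.}
We use the fields $v$ and $q+\lambda\ell^f$ for $\lambda\in[0,1/2]$. By sampling $s$ uniformly, $r$ exponentially, and then the random sets, we get an unbiased estimate of any of these fields with $O(n)$ value queries. Its $i$-th coordinate lies in $[0,2f(\{i\})]$.

To make the sampling error small compared to $\eta$, we guess a threshold $\tau$ above which the prediction makes no mistakes. Call an item $i$ \emph{heavy} if $f(\{i\})>\tau$. Let $P_\tau$ consist of the points of $P$ that agree with $\one_{\Xh}$ on all heavy items. It is non-empty exactly when the heavy predicted items are independent. In that case it is the polytope of a minor of the matroid, so we can project onto it. See Algorithm~\ref{alg}; for $\tau=0$ the estimates vanish and we let the point stay in place.

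\begin{algorithm2e}[h]
\caption{Submodular maximization over a matroid with predictions}
\label{alg}
$K:=\lceil(16n/\epsilon)^2\rceil$\;
Compute a first candidate with the $(1-1/e)$-approximation algorithm\;
\ForEach{$\tau\in\{0\}\cup\{f(\{i\}):i\in[n]\}$ {\rm with} $P_\tau\ne\emptyset$}{
\ForEach{$g\in\{v\}\cup\{q+\lambda\ell^f:\lambda\in[0,\frac12]\cap\frac{\epsilon}{8}\mathbb{Z}\}$}{
$x^1:=$ any point of $P_\tau$\;
\For{$j=1,\dots,K$}{
$\tilde g^j:=$ an estimate of $g(x^j)$, with the heavy coordinates set to $0$\;
$x^{j+1}:=$ the projection of $x^j+\tilde g^j/(2\tau\sqrt K)$ onto $P_\tau$\;
}
Choose $j\in[K]$ uniformly, and round $x^j$ to obtain a candidate\;
}
}
\Return{the candidate of largest value}\;
\end{algorithm2e}

\subsection{Analysis}

Fix $X'$ and write $C:=\Xh\cap X'$ and $B:=\Xh\setminus X'$. Then $f(B)=\eta^+$ and $f(C)\ge f(X')-\eta^-$.

The first lemma is the source of the constant $1/2$. It combines the fractional local search inequality of \citet{CVZ} with a three-set inequality of \citet{FMV}. The latter involves the complement of a level set of $x$, and the greedy vector is chosen to cancel exactly that term.

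\begin{lemma}
\label{lem:key}
Let $h$ be submodular on the subsets of $\Xh$, with multilinear extension $H$. For every $x\in[0,1]^{\Xh}$,
\[
2H(x)+\langle\nabla H(x)+\ell^h(x),\,\one_C-x\rangle\ge h(C)+h(\Xh)-h(B)+h(\emptyset).
\]
\end{lemma}

\begin{proof}
Write $\ell:=\ell^h(x)$ and $U_\theta:=U_\theta(x)$. Let $x\vee\one_C$ and $x\wedge\one_C$ be the coordinatewise maximum and minimum, which sum to $x+\one_C$. Proposition~\ref{prop:facts}(a) and (b) give
\begin{equation}
\label{eq:local}
\begin{split}
2H(x)+\langle\nabla H(x),\one_C-x\rangle&\ge H(x\vee\one_C)+H(x\wedge\one_C)\\
&\ge\int_0^1\big(h(U_\theta\cup C)+h(U_\theta\cap C)\big)\,d\theta.
\end{split}
\end{equation}
By submodularity,
\begin{align*}
h(U_\theta\cup C)+h(\Xh\setminus U_\theta)&\ge h(\Xh)+h(C\setminus U_\theta),\\
h(C\setminus U_\theta)+h(U_\theta\cap C)&\ge h(C)+h(\emptyset).
\end{align*}
The set $\Xh\setminus U_\theta$ is a prefix of the order, so $h(\Xh)-h(\Xh\setminus U_\theta)=\ell(U_\theta)$. Adding the two inequalities, we see that the integrand in \eqref{eq:local} is at least $h(C)+h(\emptyset)+\ell(U_\theta)$. Since $\int_0^1\ell(U_\theta)\,d\theta=\langle\ell,x\rangle$, we get
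\[
2H(x)+\langle\nabla H(x)+\ell,\,\one_C-x\rangle\ge h(C)+h(\emptyset)+\ell(C).
\]
Finally, $\ell(C)=\ell(\Xh)-\ell(B)\ge h(\Xh)-h(B)$ by Observation~\ref{obs:greedy}.
\end{proof}

In the next two lemmas $x\in[0,1]^n$ is arbitrary and $\xi:=\one_{X'}-x$.

\begin{lemma}
\label{lem:small}
We have $F(x)+\langle v(x),\xi\rangle\ge f(X')-\Lambda(\eta^+,\eta^-)$.
\end{lemma}

\begin{proof}
The function $h:=h_x$ is submodular. At the restriction of $x$ to $\Xh$, its multilinear extension has value $F(x)$ and partial derivatives $\partial_iF(x)$. Submodularity of $f$ gives $h(\Xh)-h(C)\le f(\Xh)-f(C)$ and $h(B)-h(\emptyset)\le\eta^+$. Hence Lemma~\ref{lem:key} implies
\begin{equation}
\label{eq:inside}
F(x)+\sum_{i\in\Xh}v_i(x)\xi_i\ge h(\Xh)-\frac{f(\Xh)-f(C)+\eta^+}{2}.
\end{equation}

For the unpredicted items, let $G(s):=F(y(s))$. Then $G(0)=f(\Xh)$, $G(1)=h(\Xh)$, and $G'(s)=\sum_{i\notin\Xh}x_i\,\partial_iF(y(s))$. By monotonicity and Proposition~\ref{prop:facts}(a),
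\begin{align*}
f(\Xh\cup X')\le F(y(s)\vee\one_{X'})&\le G(s)+\sum_{i\in X'\setminus\Xh}\partial_iF(y(s))\\
&=G(s)+G'(s)+\sum_{i\notin\Xh}\partial_iF(y(s))\,\xi_i.
\end{align*}
Multiplying by $e^{s-1}$ and integrating over $[0,1]$ gives
\begin{equation}
\label{eq:outside}
h(\Xh)+\sum_{i\notin\Xh}v_i(x)\xi_i\ge\Big(1-\frac1e\Big)f(\Xh\cup X')+\frac{f(\Xh)}e.
\end{equation}

Adding \eqref{eq:inside} and \eqref{eq:outside}, we obtain
\[
F(x)+\langle v(x),\xi\rangle\ge\Big(1-\frac1e\Big)f(\Xh\cup X')-\Big(\frac12-\frac1e\Big)f(\Xh)+\frac{f(C)-\eta^+}{2}.
\]
Since $f(\Xh)\le f(\Xh\cup X')$, the right-hand side is at least
\[
\frac{f(\Xh\cup X')+f(C)-\eta^+}{2}\ge f(X')-\frac{\eta^++\eta^-}{2}.
\]
Since $f(\Xh)\le f(C)+\eta^+$, it is also at least
\[
\Big(1-\frac1e\Big)\big(f(\Xh\cup X')-\eta^+\big)+\frac{f(C)}{e}\ge f(X')-\Big(1-\frac1e\Big)\eta^+-\frac{\eta^-}{e}.\qedhere
\]
\end{proof}

\begin{lemma}
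\label{lem:large}
Suppose that $t:=\eta/f(X')$ lies in $(1/2,1)$, and let $\lambda^*:=-\psi'(1-t)$. Then $\lambda^*\in[0,1/2]$, and for every $\lambda\ge0$,
\[
F(x)+\langle q(x)+\lambda\ell^f(x),\,\xi\rangle\ge\big(1-L(t)-|\lambda-\lambda^*|\big)f(X').
\]
\end{lemma}

\begin{proof}
We first check that $\psi$ is strictly decreasing and concave. On $[0,1)$ we have $\psi=e^{-\omega}$, where $\omega(\theta)=\sum_{k\ge0}\theta^k/(k+1)$ is strictly increasing. Hence $\psi''=((\omega')^2-\omega'')\psi$. The coefficient of $\theta^k$ in $\omega'$ is $\frac{k+1}{k+2}$, which is below $1$ and increases with $k$. The coefficient in $(\omega')^2$ is therefore at most $(k+1)\frac{k+1}{k+2}$, while in $\omega''$ it is $(k+1)\frac{k+2}{k+3}$. Thus $\psi''\le0$. In particular, $0\le\lambda^*\le2(\psi(1/2)-\psi(1))=1/2$.

Let $V:=f(X')$ and $G(r):=F(z(r))$, so that $G(0)=F(x)$. For all but finitely many $r$, we have $z_i'(r)=-x_i(1-z_i(r))$ if $i\in N_r$, and $z_i'(r)=0$ otherwise. For $i\in N_r$ we have $c_i(r)=(1-z_i(r))\,\partial_iF(z(r))$. It follows that $G'(r)=-\langle c(r),x\rangle$. Monotonicity and submodularity give
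\[
f(X'\cap N_r)\le G(r)+\langle c(r),\one_{X'}\rangle=G(r)-G'(r)+\langle c(r),\xi\rangle.
\]
We multiply by $e^{-r}$ and integrate over $[0,\infty)$. For $r<1$ we have $N_r=[n]$. For $r\ge1$ we substitute $e^{-r}=\psi(\theta)$, and then $N_r=U_\theta(x)$. With $\varphi(\theta):=f(X'\cap U_\theta(x))$, this gives
\begin{equation}
\label{eq:path}
F(x)+\langle q(x),\xi\rangle\ge\Big(1-\frac1e\Big)V+\int_0^1-\psi'(\theta)\,\varphi(\theta)\,d\theta.
\end{equation}

Since $0\le\varphi\le V$ and $-\psi'$ is non-decreasing, every $\theta\in[0,1)$ satisfies
\[
\big(-\psi'(\theta)-\lambda^*\big)\big(\varphi(\theta)-V\cdot\one[\theta<1-t]\big)\ge0.
\]
Integrating shows that the integral in \eqref{eq:path} is at least $(1/e-L(t))V+\lambda^*D$, where
\[
D:=\int_0^1\varphi(\theta)\,d\theta-(1-t)V.
\]
As $|D|\le V$, we have $\lambda^*D\ge\lambda D-|\lambda-\lambda^*|V$. It remains to prove $D\ge-\langle\ell,\xi\rangle$ for $\ell:=\ell^f(x)$.

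The set $C$ is covered by $X'\cap U_\theta(x)$ and the prefix $\Xh\setminus U_\theta(x)$. Hence $\varphi(\theta)\ge f(C)-\ell(\Xh\setminus U_\theta(x))$, and
\[
\int_0^1\varphi(\theta)\,d\theta\ge f(C)-\sum_{i\in\Xh}\ell_i(1-x_i)=f(C)-\ell(B)-\langle\ell,\xi\rangle\ge V-\eta-\langle\ell,\xi\rangle.
\]
Since $V-\eta=(1-t)V$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Algorithm~\ref{alg} runs in polynomial time by Proposition~\ref{prop:facts}. Let $\tau$ be the largest value $f(\{i\})$ of an item on which $\Xh$ and $X'$ differ, or $0$ if they coincide. Then $\one_{X'}\in P_\tau$ and $\tau\le\eta$.

Fix a field $g$ and write $\xi^j:=\one_{X'}-x^j$. We apply the usual analysis of online gradient ascent \citep{Zin}. Suppose that $\tau>0$. Projection does not increase the distance to $\one_{X'}$, and $\|\tilde g^j\|^2\le4\tau^2n$, so
\[
\|\xi^{j+1}\|^2\le\|\xi^j\|^2-\frac{\langle\tilde g^j,\xi^j\rangle}{\tau\sqrt K}+\frac nK.
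\]
Summing, and using $\|\xi^1\|^2\le n$, gives $\frac1K\sum_j\langle\tilde g^j,\xi^j\rangle\le2n\tau/\sqrt K\le\epsilon\eta/8$. This bound is trivial for $\tau=0$. The vector $\xi^j$ vanishes on heavy items, and on the other items the estimate is unbiased given $x^j$. Thus, for a uniformly random $j$,
\begin{equation}
\label{eq:regret}
\E\langle g(x^j),\xi^j\rangle\le\epsilon\eta/8.
\end{equation}

Write $\Lambda:=\Lambda(\eta^+,\eta^-)$ and note that $\eta\le e\Lambda$. By \eqref{eq:regret} and Lemma~\ref{lem:small}, the candidate for $g=v$ has expected value at least $f(X')-(1+\epsilon)\Lambda$.

Now let $t:=\eta/f(X')$. If $t\le1/2$, then $\Lambda\le L(t)f(X')$ and we are done. If $t\ge1$, the first candidate has expected value at least $(1-L(t))f(X')$. Otherwise, take a grid value $\lambda$ within $\epsilon/8$ of $\lambda^*$. By \eqref{eq:regret} and Lemma~\ref{lem:large}, its candidate has expected value at least $(1-L(t)-\epsilon/4)f(X')$. This suffices because $L(t)\ge1/4$.
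\end{proof}

\section{Lower bounds}
\label{sec:lb}

Throughout this section, algorithms may be randomized and make $2^{o(n)}$ queries. Errors are measured with respect to an optimal solution $X^*$, and $X$ denotes the output.

\subsection{Preliminaries}

Our instances consist of a fixed finite set $J$ of \emph{blocks}, grouped into \emph{classes}. Block $j$ has a rational size $\sigma_j>0$ and contains $\sigma_jm$ items, where $m\to\infty$ through suitable integers. The algorithm knows the class of each item, but each class is split into its blocks uniformly at random.

For a set $S$, let $z_j(S)$ be the fraction of block $j$ contained in $S$. For $z\in[0,1]^J$, let $\size(z):=\sum_j\sigma_jz_j$. Let $\bar z$ be obtained by replacing each $z_j$ with the $\sigma$-weighted average over its class, and call $z$ \emph{balanced} if $z=\bar z$. The vector $\bar z(S)$ does not depend on the split. By Hoeffding's inequality for sampling without replacement, for any fixed $S$ and constant $\delta>0$ we have $\|z(S)-\bar z(S)\|_\infty\le\delta$ with probability $1-e^{-\Omega(m)}$.

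\begin{observation}
\label{obs:default}
Suppose that every query has a \emph{default answer} that is independent of the split and is correct with probability $1-e^{-\Omega(m)}$, uniformly over the queries. Then, with probability $1-o(1)$, the algorithm receives only default answers.
\end{observation}
\begin{proof}
Fix the random bits, run the algorithm on the default answers, and take a union bound over the queries of this run.
\end{proof}

We assume that the algorithm ends by querying its own output. We bound its expected value over the random split, and the bound then holds for some fixed split.

Call a continuous $\Phi\colon[0,1]^J\to\mathbb{R}$ with $\Phi(0)=0$ \emph{admissible} if its increments along each coordinate are non-negative and do not grow when the starting point increases. Then $S\mapsto\Phi(z(S))$ is monotone and submodular. Call $\Phi$ \emph{flat} if, for some $\delta>0$, we have $\Phi(z)=\Phi(\bar z)$ whenever $\|z-\bar z\|_\infty\le\delta$. In that case $\Phi(\bar z(S))$ is a default answer to the value query $S$. Finally, call a function \emph{concealable} if it is a uniform limit of flat admissible functions. Non-negative combinations of concealable functions on disjoint sets of classes are concealable.

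We use two sources of such functions. The first is the following result, after subtracting the value at $0$ from the approximating functions constructed there.

\begin{proposition}[{\citealp[Lemmas 3.1 and 3.2]{Von}}]
\label{prop:von}
Let $h$ be a monotone submodular function on $J$, with $h(\emptyset)=0$, that is invariant under a permutation group whose orbits are the classes. Suppose that blocks in the same class have equal sizes. Then the multilinear extension of $h$ is concealable.
\end{proposition}

To keep $\eta^+$ small we also need functions without such symmetry.

\begin{lemma}
\label{lem:two}
Consider one class with two blocks, whose sizes are in proportion $p:(1-p)$. Let $\Gamma(a,b)$ be continuously differentiable on $[0,1]^2$, with $\Gamma(0,0)=0$. Suppose that both partial derivatives are non-negative and non-increasing in both variables, and that $(1-p)\,\partial_a\Gamma=p\,\partial_b\Gamma$ whenever $a=b$. Then $\Gamma$ is concealable.
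\end{lemma}

\begin{proof}
Write $u:=pa+(1-p)b$. For $\delta>0$ let $\Phi:=\Gamma\circ\pi$, where
\[
\pi(a,b):=\big(\med\{a-(1-p)\delta,\,u,\,a+(1-p)\delta\},\ \med\{b-p\delta,\,u,\,b+p\delta\}\big).
\]
The map $\pi$ is continuous, preserves the coordinatewise order, and maps the square into itself. On the strip $|a-b|\le\delta$ it equals $(u,u)$, so $\Phi$ is flat. On either side of the strip it is a translation, so there $\nabla\Phi=(\nabla\Gamma)\circ\pi$. This identity also holds inside the strip, where
\[
\nabla\Phi=(p,1-p)\cdot(\partial_a\Gamma+\partial_b\Gamma)(u,u)=\nabla\Gamma(u,u).
\]
Hence $\nabla\Phi$ is continuous, non-negative, and non-increasing, and $\Phi$ is admissible. As $\delta\to0$, it converges uniformly to $\Gamma$.
\end{proof}

In a class with two blocks, we call the first block \emph{good} and the second \emph{bad}.

\subsection{Lower bounds for black-box algorithms}

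A \emph{black-box algorithm} receives $\Xh$ and can ask three kinds of queries: the value of a set, whether a set is feasible, and the output of a $\rho$-approximation algorithm $A$ for the complementary problem on weights of its choice.

\begin{theorem}
\label{thm:lb-black}
Let $\rho>1$ and $\epsilon\in(0,1)$. Put $c:=\rho$ for monotone submodular objectives, and $c:=\rho-1$ for linear ones. Let $x,y\ge0$ satisfy $cx+y\le1$. For every black-box maximization algorithm there are an instance of the respective type and an algorithm $A$ such that $\OPT=1$, $\eta^+\le x$, $\eta^-\le y$, and
\[
\E f(X)\le1-cx-y+\epsilon.
\]
\end{theorem}

\begin{proof}
Take a rational $p>0$ slightly below $1-1/\rho$, and a class with blocks of sizes $p$ and $1-p$. In the linear case let $g(u):=u/p$. In the submodular case let $g(u):=(1-e^{-Mu})/(1-e^{-Mp})$ for a large $M$. With $u=pa+(1-p)b$, define
\[
\Gamma(a,b):=\begin{cases}g(u)&\text{if }a\ge b,\\ p\,g(a)+(1-p)\,g(b)&\text{if }a\le b.\end{cases}
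\]
Then $\partial_a\Gamma=p\,g'(\min\{a,u\})$ and $\partial_b\Gamma=(1-p)\,g'(\max\{b,u\})$, so Lemma~\ref{lem:two} applies. We have $\Gamma(1,0)=1$, and $\Gamma(0,1)=(1-p)g(1)$ is as close to $1/c$ as we wish. Hence there is a flat admissible $\Phi$ with $\Phi(1,0)=1$ such that
\[
\alpha:=x\cdot\min\{c,\ 1/\Phi(0,1)\}\ge cx-\epsilon/4.
\]
In the linear case we take $\Phi=\Gamma$, which is already flat. Choose a rational $\gamma\in(0,1)$ such that $\Phi(z)\le\epsilon/4$ whenever $\size(z)\le\gamma$.

The instance has two copies $N_+,N_-$ of the class and one extra item $\star$. A set is feasible if each of its intersections with $N_+$ and $N_-$ either lies in the good block or has at most $\gamma m$ items. Writing $z^\pm(S)$ for the coordinates of the two copies, let
\[
f(S):=\alpha\,\Phi(z^+(S))+y\,\Phi(z^-(S))+(1-\alpha-y)\,\one[\star\in S].
\]
The good blocks together with $\star$ form an optimal solution, of value $1$. The prediction $\Xh:=N_+\cup\{\star\}$ has $\eta^+=\alpha\,\Phi(0,1)\le x$ and $\eta^-=y$.

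Value queries have default answers because $\Phi$ is flat. The default answer to a feasibility query is ``yes'' exactly when both intersections have at most $\gamma m$ items. It is wrong with probability at most $2p^{\gamma m}$.

On weights $w$, the default answer of $A$ is the set $Y$ of all items of $N_+\cup N_-$ except the $\gamma m$ heaviest of each copy. We let $A$ return $Y$ if it is $\rho$-approximate, and an optimal solution otherwise. The optimum of the complementary problem pays, in each copy $N$, the smaller of $w(Y\cap N)$ and the weight of the bad block $B$. It thus suffices to show that $w(Y\cap N)\le\rho\,w(B)$ with probability $1-e^{-\Omega(m)}$.

Let $\tau$ be the $\gamma m$-th largest weight in $N$. If $\tau=0$, then $w(Y\cap N)=0$. Otherwise, let $w'(i):=\min\{w(i)/\tau,1\}$ and $W:=w'(N)\ge\gamma m$. The mean of $w'(B)$ is $(1-p)W$, which exceeds $W/\rho$ by $\Omega(m)$. By Hoeffding's inequality, with probability $1-e^{-\Omega(m)}$,
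\[
w(Y\cap N)\le\tau W\le\rho\tau\,w'(B)\le\rho\,w(B).
\]

By Observation~\ref{obs:default}, with probability $1-o(1)$ the output has at most $\gamma m$ items in each copy. Its value is then at most $1-\alpha-y+\epsilon/4\le1-cx-y+\epsilon/2$.
\end{proof}

Thus the bound $\OPT-\rho\eta^+-\eta^-$ of Theorem~\ref{thm:max} is tight wherever it is positive. Complementing the feasible sets and the prediction in the linear instance gives a minimization instance with $\eta^+\le y$ and $\eta^-\le x$. On it, the expected cost exceeds the optimum by at least $y+(\rho-1)x-\epsilon$. Hence the coefficients $1$ and $\rho-1$ in Theorem~\ref{thm:min} cannot be lowered either.

Unlike minimization, maximization does not extend to subadditive objectives, even when $\rho=1$.

\begin{proposition}
\label{prop:subadd}
For every $\epsilon>0$ and every algorithm for maximizing a monotone subadditive function under a cardinality constraint, there is an instance with $\eta^-=0$, $\eta^+\le\epsilon\,\OPT$, and $\E f(X)\le\epsilon\,\OPT$.
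\end{proposition}

\begin{proof}
Take one class with blocks of sizes $1$ and $M-1$, for a large integer $M$. Predict all items and require $|X|\le m$. Let $a(S)$ be $M$ times the fraction of the good block contained in $S$, so that $\E a(S)=|S|/m$. Define
\[
h(S):=\max\big\{1,\ \med\{a(S)/2,\ |S|/m,\ 2a(S)\}\big\}.
\]
Let $f(\emptyset):=0$, and $f(S):=3+\log_2h(S)$ otherwise. The function $h$ is monotone, and $a/2\le h\le\max\{1,2a\}$ implies $h(S\cup S')\le8\max\{h(S),h(S')\}$. Hence $f$ is monotone and subadditive.

The good block is optimal, with value $2+\log_2M$, and the errors are $\eta^+=3$ and $\eta^-=0$. If $a(S)$ is within $1/4$ of its mean, then $h(S)=\max\{1,|S|/m\}$. This provides default answers, so the output has value at most $3$ with probability $1-o(1)$. The claim follows for large $M$.
\end{proof}

\subsection{Lower bounds for a cardinality constraint}

We now show that both terms of the minimum in Theorem~\ref{thm:matroid} are optimal.

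\begin{theorem}
\label{thm:lb-card}
Fix $\epsilon>0$ and an algorithm for maximizing a monotone submodular function under a cardinality constraint.
\begin{enumerate}
\item[(a)] For every $t\ge0$ there is an instance with $\OPT=1$, $\eta\le t$, and $\E f(X)\le1-L(t)+\epsilon$.
\item[(b)] For all $x,y\ge0$ there is an instance with $\eta^+\le x$, $\eta^-\le y$, and $\E f(X)\le\OPT-\Lambda(x,y)+\epsilon$.
\end{enumerate}
\end{theorem}

The next lemma reduces the theorem to a calculation with balanced points. We identify sets of blocks with their indicator vectors.

\begin{lemma}
\label{lem:transfer}
Let $\Psi$ be concealable and positive on all non-empty sets of blocks. Let $O\subseteq J$, let $Q\subseteq J$ be a union of classes, and let $V\ge\Psi(O)$. Suppose that $\Psi(z)\le\Psi(O)-\Delta$ for every balanced $z$ with $\size(z)\le\size(O)$. Then, for every algorithm and $\epsilon>0$, there is an instance with a cardinality constraint such that
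\[
\OPT=V,\qquad\eta^+\le\Psi(Q\setminus O),\qquad\eta^-\le\Psi(O\setminus Q),\qquad\E f(X)\le V-\Delta+\epsilon.
\]
\end{lemma}

\begin{proof}
Choose a flat admissible $\Phi$ with $|\Phi-\Psi|\le\epsilon/4$ everywhere and $\Phi\le\Psi$ on $\{0,1\}^J$. By positivity, we can obtain one by slightly scaling down a close approximation of $\Psi$. Add an item $\star$ and define the monotone submodular function
\[
f(S):=\min\big\{V,\ \Phi(z(S))+(V-\Phi(O))\,\one[\star\in S]\big\}.
\]
Let $X^*$ consist of $\star$ and the blocks in $O$. Let $\Xh$ consist of $\star$ and the blocks in $Q$, and require $|X|\le|X^*|$. Neither the prediction nor the constraint depends on the split. We have $f(X^*)=V=\OPT$, and the errors are as claimed.

The output satisfies $\size(\bar z(X))\le\size(O)+1/m$. By Observation~\ref{obs:default} and the continuity of $\Psi$, with probability $1-o(1)$,
\[
f(X)\le V+\Phi(\bar z(X))-\Phi(O)\le V-\Delta+\epsilon/2+o(1).\qedhere
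\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-card}]
The functions $L$ and $\Lambda$ are continuous, and $L$ is constant on $[1,\infty)$. We may therefore assume that $t,x,y$ are rational, $0<t<1$, and $x+y>0$.

For a rational $p\in(0,1/2]$, let $g_p(u):=1-(1-u)^{1/p}$. On a class with block sizes in proportion $p:(1-p)$, define
\[
\Gamma_p(a,b):=\begin{cases}1-(1-a)(1-b)^{1/p-1}&\text{if }a\ge b,\\ p\,g_p(a)+(1-p)\,g_p(b)&\text{if }a\le b.\end{cases}
\]
Its partial derivatives are
\[
\partial_a\Gamma_p=(1-\min\{a,b\})^{1/p-1},\qquad\partial_b\Gamma_p=\frac{1-p}{p}\,(1-\max\{a,b\})(1-b)^{1/p-2}.
\]
Since $1/p\ge2$, Lemma~\ref{lem:two} shows that $\Gamma_p$ is concealable. Moreover,
\[
\Gamma_p(1,0)=1=\max\Gamma_p,\quad\ \Gamma_p(0,1)=1-p,\quad\ \Gamma_p(u,u)=g_p(u),\quad\ g_p(p)=1-\psi(p).
\]

\emph{Proof of (a).} Let $O$ be the good block, let $Q$ be the whole class, and let $V=1$. A balanced point $(u,u)$ has size at most $\size(O)$ exactly when $u\le p$. For $t\ge1/2$, take $\Psi=\Gamma_{1-t}$ and $\Delta=\psi(1-t)$. For $t<1/2$, take $\Psi=2t\,\Gamma_{1/2}$ and $\Delta=t/2$. In both cases $\Delta=L(t)$, $\Psi(Q\setminus O)=t$, and $O\setminus Q=\emptyset$, so Lemma~\ref{lem:transfer} gives the claim.

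\emph{Proof of (b).} Let $\mu:=\min\{x,y\}$, $\alpha:=x-\mu$, and $\beta:=y-\mu$. Then
\[
\Lambda(x,y)=\alpha/2+\beta/e+\mu.
\]
Fix a large integer $s>4$, and then a sufficiently large integer $K$. The function $\Psi$ is a sum of three parts on disjoint classes, with coefficients $\alpha$, $\beta$, and $\mu$; a part with coefficient zero is omitted. We choose the block sizes so that moving budget between the parts does not help. Within a part, the \emph{surplus} of a point is its value minus its size.

Consider $w\,\Gamma_p$, for $w>0$, on a class of total size $w\,g_p'(p)$, and put its good block in $O$. By concavity of $g_p$, a balanced point has surplus
\[
w\big(g_p(u)-u\,g'_p(p)\big)\le w\big(g_p(p)-p\,g_p'(p)\big),
\]
which is $w\,\psi(p)$ less than the surplus of $O$. The size of the good block is $wp\,g_p'(p)\le w$. The first part is this construction with $w=2\alpha$ and $p=1/2$, and its class is in $Q$. The second part is this construction with $w=\beta$ and $p=1/s$, and its class is not in $Q$.

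The third part is a monotone variant of the directed cut example of \citet{Von}. Its first class is in $Q$ and has blocks $(j,0)$, $j\in[K]$, of size $\mu$. Its second class is not in $Q$ and has blocks $(j,i)$, $j\in[K]$, $i\in[s]$, of size $4\mu/s$. The function is
\[
\mu\sum_{j=1}^K\Big(1-\prod_{i=0}^s(1-z_{j,i})\Big).
\]
This is the multilinear extension of a coverage function. It is invariant under permuting the indices $j$, and under permuting the indices $i\ge1$, so it is concealable by Proposition~\ref{prop:von}. We put the blocks $(1,1)$ and $(2,0),\dots,(K,0)$ in $O$. They have value $\mu K$ and surplus $\mu(1-4/s)$.

Altogether, $\Psi(Q\setminus O)=\alpha+\mu=x$ and $\Psi(O\setminus Q)=\beta+\mu=y$. We claim that the hypothesis of Lemma~\ref{lem:transfer} holds with
\[
\Delta:=\alpha/2+\beta\,\psi(1/s)+\mu(1-4/s).
\]
Let $z$ be balanced with $\size(z)\le\size(O)$. Suppose first that the third part is absent, or that $z$ has surplus at most $0$ in it. Then the total surplus of $z$ is at least $\Delta$ below that of $O$, and hence so is its value.

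In the remaining case, let $z$ equal $1-a$ on the first class of the third part and $b$ on the second. In this part, $z$ has value $\mu K(1-a(1-b)^s)$ and size $\mu K(1-a+4b)$. Its surplus there is at most $\mu K(as-4)b$, and it is positive, so $a>4/s$. For large $K$,
\[
4\mu Kb\le\size(O)\le2\alpha+\beta+\mu K\le2\mu K,
\]
so $b\le1/2$. In the third part, the value of $z$ is therefore below that of $O$ by at least $\mu K\cdot(4/s)\cdot2^{-s}$, which exceeds $\Delta$ for large $K$. In the other parts $O$ has the maximum possible value. This proves the claim.

Since $\Delta\to\Lambda(x,y)$ as $s\to\infty$, Lemma~\ref{lem:transfer} with $V=\Psi(O)$ and accuracy $\epsilon/2$ completes the proof.
\end{proof}

\section{Discussion}

The black-box use of predicted solutions does not depend on linearity. It extends to subadditive costs at almost no loss, and to submodular values at an unavoidable extra loss of $\eta^+$. For matroids, we determined both the best additive loss and the best ratio in terms of the total error.

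Several questions remain. Unlike our black-box reductions, Algorithm~\ref{alg} is slower than the fastest conventional algorithms, and it would be useful to achieve its guarantee in near-linear time. We have not determined the optimal ratio for matroids as a function of the pair $(\eta^+/\OPT,\eta^-/\OPT)$, because our instances with both kinds of error have $\OPT$ much larger than $\eta$. We also do not know whether the term $1/k$ in Theorem~\ref{thm:min} is necessary. Finally, non-monotone objectives seem to call for a different error measure, since there a false positive of value zero can destroy the value of other items.

\end{document}
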